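\documentclass[10pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{exmp}{Example}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Sn{{\mathfrak S}_n}
\def\YH{{\rm Y}_{d,n}(u)}
\def\YTL{{\rm YTL}_{d,n}(u)}
\def\TL{{\rm TL}_{n}(u)}
\def\J{{\mathcal J}_n}
\def\B{{\mathcal B}}
\def\Orb{{\mathcal O}}

\begin{document}

\title{Two-colourings and the monomial basis of the Yokonuma--Temperley--Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Chlouveraki and Pouchin on the Yokonuma--Temperley--Lieb algebra: the classification of its irreducible representations and their explicit monomial basis. The defining relation splits the algebra into Temperley--Lieb algebras and full matrix algebras. The matrix units are indexed by two-colourings of inversion graphs, and the basis theorem becomes an elementary statement about polynomial interpolation.
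\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d\geq 1$ and $n\geq 3$, and set $R:=\C[u,u^{-1}]$. The Yokonuma--Hecke algebra $\YH$, which goes back to \cite{Yo} and is used here in Juyumaya's presentation \cite{Ju}, is an $R$-algebra with braiding generators $g_1,\ldots,g_{n-1}$ and framing generators $t_1,\ldots,t_n$. Its irreducible representations $\rho^\lambda$ over $\C(u)$ are labelled by the $d$-partitions $\lambda$ of $n$ \cite{ChPdA}.

When $d=1$, this is the Iwahori--Hecke algebra of type $A$, and one further relation produces the Temperley--Lieb algebra $\TL$. Jones \cite{Jo1,Jo2} found the irreducible representations of $\TL$, as well as a basis $\J$ made of words in the $g_i$'s. Goundaroulis, Juyumaya, Kontogeorgis and Lambropoulou \cite{GJKL} imposed the same relation for arbitrary $d$, and called the quotient the Yokonuma--Temperley--Lieb algebra $\YTL$. Chlouveraki and Pouchin \cite{CP1} then proved the following two results.

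\medskip\noindent
{\bf Theorem 1.} {\em The irreducible representations of $\YTL$ over $\C(u)$ are the $\rho^\lambda$ for which the components of $\lambda$ have, all together, at most two columns.}

\medskip\noindent
{\bf Theorem 2.} {\em For $\omega\in\J$, let $\B_\omega$ be the explicit set of monomials given in Definition \ref{monomials}. The elements
$$M(t_1,\ldots,t_n)\,\omega\qquad(\omega\in\J,\ M\in\B_\omega)$$
form a basis of $\YTL$ over $R$.}
\medskip

In \cite{CP1}, Theorem 1 comes from the Littlewood--Richardson rule and gives the dimension of the algebra. Theorem 2 takes most of the work. An ideal of relations among the framings is built for each $\omega$ by induction on its cycles, monomials are straightened modulo this ideal, and the surviving elements are counted by means of recurrences for Catalan numbers and compared with the dimension. We know of no other proof of Theorem 2.

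Our aim is to prove both theorems without any of these steps. We regard a joint eigenvalue of $t_1,\ldots,t_n$ as a colouring of $\{1,\ldots,n\}$. Multiplying the defining relation on both sides by the idempotent of a colouring shows that three colours cannot occur, and that when two colours occur, a crossing of equally coloured strands is equal to $-1$. Hence the two-coloured part of $\YTL$ is a sum of full matrix algebras over $R$ (Proposition \ref{iso}). Its matrix units correspond to the proper two-colourings of the inversion graphs of the words $\omega$ (Proposition \ref{idbasis}). Theorem 2 then says that $\B_\omega$ is a basis of the functions on an explicit finite set, which we check by evaluation. Of the structure theory, we assume only Jones's results for $d=1$. In particular, our proof of Theorem 2 uses neither Theorem 1, nor the dimension formula, nor any basis of $\YH$.

The decomposition by idempotents is borrowed from Lusztig \cite[\S34]{Lu} and Jacon and Poulain d'Andecy \cite{JaPdA}, who identify $\YH$ with a sum of matrix algebras over Hecke algebras. The work closest to ours is \cite{CP2}, where Chlouveraki and Pouchin deduce isomorphism theorems and bases for two larger quotients of $\YH$. Proposition \ref{iso} is the analogue for $\YTL$, and we prove it directly. The modules that appear in it are, up to sign, very simple cases of the tensor space constructions of \cite{EsRH,LaPdA}. Lemma \ref{local} is the idempotent form of two relations found in \cite[\S6.2]{CP1}. Lemma \ref{graph} collects known facts on $321$-avoiding permutations and inversion graphs (cf.~\cite{BJS,KoRe}). We prove both lemmas in full. The main new point is the passage from matrix units to the monomial basis through two-colourings and interpolation.

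\section{Inversion graphs and two-colourings}

This section is purely combinatorial. We write $[k]:=\{1,\ldots,k\}$ and $s_i:=(i,i+1)\in\Sn$, and we compose permutations from right to left.

\subsection{Jones words}
Let $\J$ be the set of \emph{Jones words}
\begin{equation}\label{word}
\omega=(g_{i_1}g_{i_1-1}\ldots g_{j_1})(g_{i_2}g_{i_2-1}\ldots g_{j_2})\ldots(g_{i_p}g_{i_p-1}\ldots g_{j_p}),
\end{equation}
where $p\geq0$, $\,i_1<\cdots<i_p$, $\,j_1<\cdots<j_p$ and $1\leq j_l\leq i_l\leq n-1$ for all $l$. The empty word is denoted by $1$. Let $I(\omega)$ be the set of indices $k$ such that $g_k$ occurs in $\omega$; its cardinality is the \emph{weight} of $\omega$. Replacing each $g_k$ by $s_k$ gives a permutation $\sigma_\omega\in\Sn$.

The \emph{inversion graph} $\Gamma(w)$ of $w\in\Sn$ has vertex set $[n]$ and an edge $\{w(k),w(k')\}$ whenever $k<k'$ and $w(k)>w(k')$. Its number of edges is the length $\ell(w)$.

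\begin{lem}\label{graph}
The map $\omega\mapsto\sigma_\omega$ is a bijection from $\J$ onto the set of permutations with bipartite inversion graph. Moreover, for $\omega$ as in \eqref{word},
\begin{enumerate}
\item every edge of $\Gamma(\sigma_\omega)$ has exactly one end in $\{i_1+1,\ldots,i_p+1\}$;
\item the connected components of $\Gamma(\sigma_\omega)$ are intervals, whose maxima are exactly the elements of $[n]\setminus I(\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w:=\sigma_\omega=c_1\ldots c_p$ with $c_l:=s_{i_l}\ldots s_{j_l}$, and set $J:=\{j_1,\ldots,j_p\}$. The cycle $c_l$ sends $j_l$ to $i_l+1$, while on $[n]\setminus\{j_l\}$ it is increasing and satisfies $c_l(k)\leq k$. The product $c_1\ldots c_{l-1}$ fixes $i_l+1$. The product $c_{l+1}\ldots c_p$ fixes $j_l$, so it maps $[n]\setminus J$ into $[n]\setminus\{j_l\}$. Therefore
\begin{equation}\label{exc}
w(j_l)=i_l+1,\qquad J=\{k\mid w(k)>k\},\qquad w\text{ is increasing on $J$ and on $[n]\setminus J$}.
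\end{equation}
This proves (1) and shows that $w$ determines $\omega$.

Conversely, let $w$ be any permutation with $\Gamma(w)$ bipartite, and suppose that $k<k'$ and $w(k)>w(k')$. As $\Gamma(w)$ has no triangle, the $k$ numbers $w(1),\ldots,w(k-1),w(k')$ are all smaller than $w(k)$, so $w(k)>k$. Symmetrically, $w(k')<k'$. Thus $w$ is increasing on $\{k\mid w(k)>k\}=:\{j_1<\cdots<j_p\}$ and on its complement. Setting $i_l:=w(j_l)-1$ defines a Jones word, whose permutation is $w$ by \eqref{exc}.

For (2), note that if $k<k'<k''$ and $k,k''$ are adjacent in an inversion graph, then $k'$ is adjacent to one of them. So the components are intervals. Hence $k$ is the maximum of a component if and only if no edge leaves $[k]$, that is, if and only if $\sigma_\omega([k])=[k]$. By \eqref{exc}, this means that no $l$ satisfies $j_l\leq k\leq i_l$.
\end{proof}

\subsection{Monomials and colourings}
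For variables $y_1,\ldots,y_r$ with $r\geq1$, set
$$\B(y_1,\ldots,y_r):=\{y_r^\beta\}\,\cup\,\bigcup_{i=1}^{r-1}\{y_i^\alpha y_{i+1}^\beta y_{i+2}^{\epsilon_{i+2}}\ldots y_r^{\epsilon_r}\}.$$
Here and below, the exponents run over $1\leq\alpha<d$, $\,0\leq\beta<d$ and $\epsilon_j\in\{0,1\}$. The following sets of monomials in $x_1,\ldots,x_n$ are those denoted by $\B_{d,n}(\omega)$ in \cite[\S6.3]{CP1}.

\begin{defn}\label{monomials}
Set $\B_1:=\B(x_1,\ldots,x_n)$. Let $\omega\neq1$ be as in \eqref{word}, of weight $m$, and set $r:=n-m$. Let $q$ be the least integer greater than $i_1$ that is not in $I(\omega)$; equivalently, $q$ is the least of the numbers $i_l+1$ that are not in $I(\omega)$. Put $y_0:=x_{i_1}$ and $y_1:=x_q$, and let $y_2,\ldots,y_r$ be the other variables $x_k$ with $k\notin I(\omega)$, in any order. Then
$$\B_\omega:=\B(y_1,\ldots,y_r)\cup\{y_0^\alpha y_1^\beta\}.$$
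\end{defn}

Let $U\subset\C$ be the set of $d$-th roots of unity, which we call \emph{colours}. A \emph{colouring} is an element $a=(a_1,\ldots,a_n)$ of $U^n$. The group $\Sn$ acts by $(wa)_k:=a_{w^{-1}(k)}$, and we view $x_k$ as the function $a\mapsto a_k$. A \emph{two-colouring} is a colouring that uses exactly two colours. It is \emph{proper for} $w\in\Sn$ if adjacent vertices of $\Gamma(w)$ have different colours. For $\omega\in\J$ and $r\geq1$, we set
\begin{align*}
X_\omega&:=\{a\in U^n\mid a\text{ is constant, or a two-colouring proper for }\sigma_\omega\},\\
W_r&:=\{(z_1,\ldots,z_r)\in U^r\mid\text{the $z_j$ take at most two values}\},\\
Z_r&:=\{(z_0,\ldots,z_r)\in U^{r+1}\mid z_j\in\{z_0,z_1\}\text{ for all }j\}.
\end{align*}

\begin{lem}\label{coordinates}
We have $X_1=W_n$. For $\omega\neq1$, the map $(y_0,\ldots,y_r)$ is a bijection from $X_\omega$ onto $Z_r$.
\end{lem}

\begin{proof}
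The graph $\Gamma(1)$ has no edges, whence the first claim. Let $\omega\neq1$. By Lemma \ref{graph}, the functions $y_1,\ldots,y_r$ read the colour of one vertex in each component of $\Gamma(\sigma_\omega)$. Once two colours are chosen, these $r$ values can be prescribed freely among them, and they determine a unique proper two-colouring. The vertices $i_1$ and $q$ lie in the same component by Lemma \ref{graph}(2), and on opposite sides of it by Lemma \ref{graph}(1). So the two colours are the values of $y_0$ and $y_1$. Thus the proper two-colourings correspond to the points of $Z_r$ with $z_0\neq z_1$, and the constant colourings to those with $z_0=z_1$.
\end{proof}

\begin{exmp}
For $n=5$ and $\omega=(g_2g_1)(g_4)$, the edges are $\{1,3\}$, $\{2,3\}$ and $\{4,5\}$. The set $X_\omega$ consists of the colourings $(\xi,\xi,\eta,\xi,\eta)$ and $(\xi,\xi,\eta,\eta,\xi)$ with $\xi,\eta\in U$, and $(y_0,y_1,y_2)=(x_2,x_3,x_5)$.
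\end{exmp}

\subsection{Interpolation}
Recall that a polynomial which vanishes on a product $S_1\times\cdots\times S_k$ of finite subsets of $\C$, and has degree less than $|S_j|$ in the $j$-th variable for each $j$, is zero. In particular:
\begin{itemize}
\item[$(*)$] If $Q(y,z)$ is a linear combination of the $y^\alpha z^\beta$, and its values on $U^2$ do not depend on $y$, then $Q=0$.
\end{itemize}
Indeed, $Q(y,z)=Q(1,z)$ as polynomials, and $Q(0,z)=0$ because $\alpha\geq1$.

\begin{lem}\label{interpolation}
For every $\omega\in\J$, the monomials in $\B_\omega$ restrict to a basis of the space of functions $X_\omega\to\C$.
\end{lem}

\begin{proof}
By Lemma \ref{coordinates}, we must show that $\B(y_1,\ldots,y_r)$ gives a basis of the functions on $W_r$, and that adding the $d(d-1)$ monomials $y_0^\alpha y_1^\beta$ gives a basis of the functions on $Z_r$. Since
\begin{equation}\label{count}
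|\B(y_1,\ldots,y_r)|=d+d(d-1)(2^{r-1}-1)=|W_r|\qquad\text{and}\qquad|Z_r|=d+d(d-1)2^{r-1},
\end{equation}
it suffices to prove linear independence.

For $W_r$ we use induction on $r$, the case $W_1=U$ being clear. For $r\geq2$, a linear relation has the form
$$F(y_2,\ldots,y_r)+\sum_{\epsilon}Q_\epsilon(y_1,y_2)\,y_3^{\epsilon_3}\ldots y_r^{\epsilon_r}=0\quad\text{on }W_r,$$
with $F$ in the span of $\B(y_2,\ldots,y_r)$ and $Q_\epsilon$ in the span of the $y_1^\alpha y_2^\beta$. Take $\xi\neq\eta$ in $U$, and subtract the value at $(\eta,\eta,z_3,\ldots,z_r)$ from the value at $(\xi,\eta,z_3,\ldots,z_r)$. We get
$$\sum_\epsilon\bigl(Q_\epsilon(\xi,\eta)-Q_\epsilon(\eta,\eta)\bigr)\,z_3^{\epsilon_3}\ldots z_r^{\epsilon_r}=0\quad\text{for all }z_3,\ldots,z_r\in\{\xi,\eta\}.$$
So all the coefficients vanish, and $Q_\epsilon=0$ by $(*)$. Then $F$ vanishes on $W_{r-1}$, and $F=0$ by induction.

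Now suppose that $F(y_1,\ldots,y_r)+Q(y_0,y_1)=0$ on $Z_r$, with $F$ in the span of $\B(y_1,\ldots,y_r)$ and $Q$ in the span of the $y_0^\alpha y_1^\beta$. Evaluating at the points $(\xi,\eta,\ldots,\eta)$ and using $(*)$ gives $Q=0$. Since $Z_r$ projects onto $W_r$, the first case gives $F=0$.
\end{proof}

\section{The Yokonuma--Temperley--Lieb algebra and its decomposition}

\subsection{Generators and relations}
The $R$-algebra $\YH$ is generated by $g_1,\ldots,g_{n-1},t_1,\ldots,t_n$, with relations
\begin{gather}
g_ig_j=g_jg_i\ \ (|i-j|>1),\qquad g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1},\label{braid}\\
t_it_j=t_jt_i,\qquad t_j^d=1,\qquad t_jg_i=g_it_{s_i(j)},\label{framing}\\
g_i^2=1+(u-1)\,e_i(1+g_i),\qquad\text{where }\ e_i:=\frac1d\sum_{k=0}^{d-1}t_i^kt_{i+1}^{-k}.\label{quadratic}
\end{gather}
The idempotent $e_i$ commutes with $g_i$, and $g_i$ has inverse $g_i+(u^{-1}-1)e_i(1+g_i)$. The algebra $\YTL$ is obtained by adding the relations
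\begin{equation}\label{steinberg}
G_i:=1+g_i+g_{i+1}+g_ig_{i+1}+g_{i+1}g_i+g_ig_{i+1}g_i=0\qquad(1\leq i\leq n-2).
\end{equation}
For $d=1$ it is the algebra $\TL$, about which we use two classical facts \cite{Jo1,Jo2}:
\begin{itemize}
\item[(J1)] The set $\J$ is an $R$-basis of $\TL$. Its cardinality is the Catalan number $C_n=\frac1{n+1}\binom{2n}{n}$.
\item[(J2)] The irreducible representations of $\TL$ over $\C(u)$ are those irreducible representations of the Iwahori--Hecke algebra whose partition has at most two columns.
\end{itemize}

\subsection{The idempotent of a colouring}
For $a\in U^n$, set
$$E_a:=\prod_{j=1}^n\Bigl(\frac1d\sum_{k=0}^{d-1}a_j^{-k}t_j^k\Bigr)\in\YTL.$$
By \eqref{framing}, these are orthogonal idempotents (possibly zero) with sum $1$. For every polynomial $P$, we have
\begin{equation}\label{idem}
P(t_1,\ldots,t_n)=\sum_{a\in U^n}P(a)E_a,\qquad g_iE_a=E_{s_ia}\,g_i,\qquad e_iE_a=\delta_{a_i,a_{i+1}}E_a.
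\end{equation}

\begin{lem}\label{local}
Let $a$ be a colouring.
\begin{enumerate}
\item If $a$ uses at least three colours, then $E_a=0$.
\item If $a$ is not constant and $a_i=a_{i+1}$, then $g_iE_a=-E_a$.
\end{enumerate}
\end{lem}

\begin{proof}
In the equation $E_aG_iE_a=0$, only the terms of $G_i$ whose permutation fixes $a$ survive. So it reads
$$\begin{array}{rl}
E_a=0&\quad\text{if $a_i,a_{i+1},a_{i+2}$ are distinct},\\
(1+g_i)E_a=0&\quad\text{if }a_i=a_{i+1}\neq a_{i+2},\\
(1+g_{i+1})E_a=0&\quad\text{if }a_i\neq a_{i+1}=a_{i+2}.
\end{array}$$
The first line gives (1), because colourings in the same $\Sn$-orbit have conjugate idempotents.

For (2), consider a maximal run of two or more equal consecutive entries of $a$. One of its ends is next to a different colour, so the last two lines give the claim at that end. The claim then spreads along the run: if $a_j=a_{j+1}=a_{j+2}$, then conjugation by $g_jg_{j+1}$ takes $(1+g_j)E_a$ to $(1+g_{j+1})E_a$.
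\end{proof}

\subsection{An isomorphism}
For each $\zeta\in U$, the assignments $g_i\mapsto g_i$ and $t_j\mapsto\zeta$ define a homomorphism $\varphi_\zeta:\YTL\to\TL$.

For each $\Sn$-orbit $\Orb$ of two-colourings, let $V_\Orb$ be the free $R$-module with basis $(v_a)_{a\in\Orb}$, and set
$$t_jv_a:=a_jv_a,\qquad g_iv_a:=-v_{s_ia}.$$
Relations \eqref{braid} and \eqref{framing} clearly hold. So does \eqref{quadratic}, since $g_i^2$ acts as $1$ and $e_i(1+g_i)$ as $0$. Finally, $G_iv_a=\sum_{w\in\langle s_i,s_{i+1}\rangle}{\rm sgn}(w)\,v_{wa}=0$, because two of $a_i,a_{i+1},a_{i+2}$ are equal. Thus $V_\Orb$ is a $\YTL$-module.

\begin{prop}\label{iso}
The maps $\varphi_\zeta$ and the modules $V_\Orb$ define an isomorphism of $R$-algebras
$$\Phi:\ \YTL\longrightarrow\bigoplus_{\zeta\in U}\TL\ \oplus\ \bigoplus_{\Orb}{\rm End}_R(V_\Orb).$$
\end{prop}

\begin{proof}
The orthogonal idempotents $E_\zeta:=E_{(\zeta,\ldots,\zeta)}$ and $E_\Orb:=\sum_{a\in\Orb}E_a$ are central by \eqref{idem}, and their sum is $1$ by Lemma \ref{local}(1). Each is sent by $\Phi$ to the identity of the corresponding summand, so we may treat the summands one at a time.

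Since $t_jE_\zeta=\zeta E_\zeta$ and $e_iE_\zeta=E_\zeta$, the assignment $g_i\mapsto g_iE_\zeta$ defines a surjection $\TL\to E_\zeta\YTL$. Its composite with $\varphi_\zeta$ is the identity, so $\varphi_\zeta$ is bijective on $E_\zeta\YTL$.

By Lemma \ref{local}(2) and \eqref{idem}, we have $e_i(1+g_i)E_\Orb=0$, whence $(g_iE_\Orb)^2=E_\Orb$. Thus $s_i\mapsto-g_iE_\Orb$ extends to a homomorphism $w\mapsto h_w$ from $\Sn$ to the group of units of $E_\Orb\YTL$. By \eqref{idem}, the elements $h_wE_b$ with $w\in\Sn$ and $b\in\Orb$ span $E_\Orb\YTL$. If a transposition $\tau=\pi s_1\pi^{-1}$ fixes $b$, then $s_1$ fixes $\pi^{-1}b$, and Lemma \ref{local}(2) gives
$$h_\tau E_b=h_\pi\,h_{s_1}E_{\pi^{-1}b}\,h_\pi^{-1}=h_\pi E_{\pi^{-1}b}\,h_\pi^{-1}=E_b.$$
The stabiliser of $b$ is generated by transpositions, so $h_wE_b$ depends only on the pair $(wb,b)$. We have obtained a spanning family indexed by $\Orb\times\Orb$, and $\Phi$ sends it to the basis of matrix units $v_b\mapsto v_{wb}$. Hence $\Phi$ maps $E_\Orb\YTL$ bijectively onto ${\rm End}_R(V_\Orb)$.
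\end{proof}

\section{Representations and dimension}

\subsection{The irreducible representations}
We first recall what the labels mean. Write $U=\{\zeta_0,\ldots,\zeta_{d-1}\}$. Let $\lambda=(\lambda^{(0)},\ldots,\lambda^{(d-1)})$ be a $d$-partition of $n$, that is, a $d$-tuple of partitions whose sizes $k_0,\ldots,k_{d-1}$ add up to $n$. Choose a colouring $a$ in which each $\zeta_i$ occurs $k_i$ times, and let $H\cong\prod_i\mathfrak S_{k_i}$ be its stabiliser. Take the outer tensor product of the Specht modules of shapes $\lambda^{(i)}$, let $t_j$ act on it by $a_j$, and induce from $(\Z/d\Z)^n\rtimes H$ to $(\Z/d\Z)^n\rtimes\Sn$. Then $\rho^\lambda$ is the irreducible representation of $\YH$ over $\C(u)$ whose character specialises at $u=1$ to the character of this induced module (see \cite{ChPdA} and \cite[\S\S3.2, 4.1]{CP1} for this convention).

\begin{thm}
The irreducible representations of $\YTL$ over $\C(u)$ are exactly the $\rho^\lambda$ such that $\sum_{i=0}^{d-1}\lambda^{(i)}_1\leq2$.
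\end{thm}

\begin{proof}
By Proposition \ref{iso}, they are of two kinds. The first are the pullbacks along some $\varphi_{\zeta_i}$ of the irreducible representations of $\TL$. By (J2), their labels are the $\lambda$ with a single non-empty component $\lambda^{(i)}$, which has at most two columns. The second are the modules $\C(u)\otimes_RV_\Orb$. Suppose that $a\in\Orb$ has $k$ entries $\zeta_i$ and $n-k$ entries $\zeta_j$. At $u=1$, the module $V_\Orb$ is induced from the line spanned by $v_a$, on which the stabiliser of $a$ acts by the sign. So the non-empty components of its label are the columns $\lambda^{(i)}=(1^k)$ and $\lambda^{(j)}=(1^{n-k})$. The two lists together consist of all $\lambda$ with at most two columns in total.
\end{proof}

\subsection{The dimension}
An orbit $\Orb$ is given by a pair $i<j$ and an integer $0<k<n$, and it has $\binom nk$ elements. Since $\sum_{k=0}^n\binom nk^2=(n+1)C_n$, Proposition \ref{iso} and (J1) also yield the dimension formula of \cite{CP1}.

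\begin{cor}
The $R$-module $\YTL$ is free of rank
$$d\,C_n+\binom d2\sum_{k=1}^{n-1}\binom nk^2=\frac{d\,(nd-n+d+1)}2\,C_n-d\,(d-1).$$
\end{cor}

\section{The monomial basis}

\subsection{A basis indexed by colourings}
We begin by writing each matrix unit in terms of a Jones word.

\begin{prop}\label{idbasis}
The elements $E_a\omega$ with $\omega\in\J$ and $a\in X_\omega$ form an $R$-basis of $\YTL$. If $a\notin X_\omega$, then either $E_a\omega=0$, or $E_a\omega=\pm E_a\omega'$ for some $\omega'\in\J$ with $a\in X_{\omega'}$ and $\ell(\sigma_{\omega'})<\ell(\sigma_\omega)$.
\end{prop}

\begin{proof}
We identify $\YTL$ with its image under $\Phi$. If $a$ is constant, then it lies in every $X_\omega$, and the $E_a\omega$ form a basis of the corresponding copy of $\TL$ by (J1). If $a$ uses three or more colours, then $E_a=0$. If $a$ lies in an orbit $\Orb$ of two-colourings, then $E_a\omega$ is, up to sign, the matrix unit $v_b\mapsto v_a$, where $\sigma_\omega b=a$.

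Fix $a,b\in\Orb$, and consider the permutations $w$ with $wb=a$. The colouring $a$ is proper for $w$ if and only if $w$ is increasing on both colour classes of $b$. Exactly one of these permutations, say $w'$, has this property. Its inversion graph is bipartite, so $w'=\sigma_{\omega'}$ for a unique $\omega'\in\J$ by Lemma \ref{graph}. Hence each matrix unit occurs exactly once, up to sign, in our family. This proves the first claim.

Any other $w$ with $wb=a$ has an inversion $k<k'$, $w(k)>w(k')$ with $b_k=b_{k'}$. Exchanging the values $w(k)$ and $w(k')$ lowers the length and preserves the equation $wb=a$. So $w'$ is the unique shortest permutation taking $b$ to $a$, which proves the second claim.
\end{proof}

\subsection{From idempotents to monomials}
It remains to make a triangular change of basis.

\begin{thm}
The elements $M(t_1,\ldots,t_n)\,\omega$ with $\omega\in\J$ and $M\in\B_\omega$ form an $R$-basis of $\YTL$. If $\omega$ has weight $m$, then $|\B_\omega|=d+d(d-1)(2^{n-m-1}-\delta_{m,0})$.
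\end{thm}

\begin{proof}
By \eqref{idem} and Proposition \ref{idbasis},
$$M(t_1,\ldots,t_n)\,\omega=\sum_{a\in X_\omega}M(a)\,E_a\omega\ +\ \bigl(\text{a combination of basis elements $E_a\omega'$ with }\ell(\sigma_{\omega'})<\ell(\sigma_\omega)\bigr).$$
Order $\J$ by the length of $\sigma_\omega$. The matrix expressing our elements in the basis of Proposition \ref{idbasis} is then block triangular, with diagonal blocks $\bigl(M(a)\bigr)_{M\in\B_\omega,\,a\in X_\omega}$. By Lemma \ref{interpolation}, these blocks are square and invertible over $\C$. So the whole matrix is invertible over $R$. The value of $|\B_\omega|$ is given by \eqref{count}.
\end{proof}

\end{document}
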